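\documentclass{article}
\usepackage[margin=21mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mdiam}{mdiam}

\title{The typical and the smoothed diameter of $0/1$ polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the diameter of the graph of a $0/1$ polytope whose vertices are sampled at random. Naddef proved in 1989 that a $0/1$ polytope in $\mathbb R^d$ has diameter at most $d$, which is tight for the cube. We determine the asymptotic diameter when each point of $\{0,1\}^d$ is kept independently with probability $p$, across the range of $p$ in which the graph is not complete. In particular, almost every $0/1$ polytope has diameter and monotone diameter
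\[\frac{d}{\log_2\log d+\log_2\log\log d+O(1)}.\]

We further show that no $0/1$ polytope stays close to Naddef's bound under random deletions. For every fixed $p\in(0,1)$, keeping each vertex of an \emph{arbitrary} $0/1$ polytope with probability $p$ yields, with high probability, a polytope of diameter at most $(2+o(1))d/\log_2\log d$. The constant $2$ is best possible, so the smoothed diameter is asymptotically twice the typical one.
\end{abstract}

\section{Introduction}

Every set $Y\subseteq Q^d:=\{0,1\}^d$ is the vertex set of its convex hull, and the polytopes obtained in this way are called \emph{$0/1$ polytopes}. They encode matchings, cuts, tours and many other objects of combinatorial optimisation; see~\cite{Zie00} for an introduction. We write $G(Y)$ for the graph formed by the vertices and edges of $\conv(Y)$, and $\diam(Y)$ for the diameter of this graph.

The interest in the diameter comes from the simplex method, which walks along $G(Y)$ while increasing a linear function $c$. The \emph{monotone diameter} $\mdiam(Y)$ is the least $t$ such that, for every linear function $c$ which is injective on $Q^d$, the maximiser of $c$ on $Y$ can be reached from every vertex by a $c$-increasing path with at most $t$ edges. Since each vertex maximises some such $c$, we have $\diam(Y)\le\mdiam(Y)$. Thus the diameter is a lower bound on the worst-case number of steps of every pivot rule.

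The Hirsch conjecture on diameters fails for general polytopes~\cite{San12}, but Naddef~\cite{Nad89} proved it for $0/1$ polytopes by showing that $\diam(Y)\le d$. His argument also gives $\mdiam(Y)\le d$, and pivot rules matching this bound are known~\cite{BDKS21}. The cube attains equality. On the other hand, the asymmetric travelling salesman polytope has diameter at most two~\cite{PR74}, and the cut polytope of a complete graph has diameter one~\cite{BM86}. This leads to two questions. What is the diameter of a typical $0/1$ polytope? Can a diameter of order $d$ survive a random perturbation?

For real polytopes, the first question was studied in~\cite{BH99,BDGHL22}. The second belongs to smoothed analysis~\cite{ST04}; for Gaussian perturbations it was posed by Vershynin~\cite{Ver07}, see also~\cite{NSS21}. Gaussian noise destroys the $0/1$ structure, so we perturb by deleting vertices instead. For $X\subseteq Q^d$ and $p=p(d)\in(0,1)$, let $X_p$ contain each point of $X$ independently with probability $p$. Then $\conv(Q^d_p)$ is the usual \emph{random $0/1$ polytope}, and $p=1/2$ gives the uniform distribution.

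Kaibel and Remshagen~\cite{KR03} located the threshold at which $G(Q^d_p)$ becomes sparse, and pointed to further structural properties of this graph as a topic for study. Babecki, Elling and Ferber~\cite{BEF25} proved that, for fixed $\eps>0$, whp\footnote{With high probability, meaning with probability $1-o(1)$ as $d\to\infty$.}
\begin{equation}\label{eq:BEF}
G(Q^d_p)\text{ is complete if }p\le 2^{-(\alpha_0+\eps)d},\text{ and is not complete if }p\ge 2^{-(\alpha_0-\eps)d}.
\end{equation}
Here $\alpha_0\approx0.8295$ solves $H(\alpha_0)=2\alpha_0-1$, and $H$ is the binary entropy. Their bound on the minimum degree also shows that the diameter is whp at most two when $p\le2^{-(1/2+\eps)d}$. For larger $p$, work has concentrated on edge-expansion~\cite{LR24,FKSS26,CDLS26,GT26}. Closest to our topic, Guo and Tomon~\cite{GT26} route flows through edges whose ends differ in $\Theta(\log\log d)$ coordinates when $p<1/2$ is fixed, and show that few edges are much longer. To our knowledge, the diameter has not been determined in this range, even for $p=1/2$, and no improvement of Naddef's bound was known for $X_p$ with $X$ arbitrary.

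In this paper, we answer both questions in terms of one parameter. Let $\varphi:[0,\infty)\to[0,\infty)$ vanish on $[0,1]$, satisfy $\varphi(k)=2^{k-1}-1$ for integers $k\ge1$, and be linear between consecutive integers. Define $\ell=\ell(p,d)>1$ by
\begin{equation}\label{eq:ell}
\lambda\,\varphi(\ell)=\ell\log d,\qquad\text{where }\lambda:=\log\frac1{1-p}.
\end{equation}

\begin{theorem}\label{thm:1}
For every $\eps\in(0,1/2)$ and every $p\in[2^{-(\alpha_0-\eps)d},1)$, whp
\[\big\lceil(1-\eps)d/\ell\big\rceil\le\diam(Q^d_p)\le\big\lceil(1+\eps)d/\ell\big\rceil.\]
Moreover, if $p\ge d^{-o(1)}$, then whp
\[\frac d{\ell+\eps}\le\diam(Q^d_p)\le\mdiam(Q^d_p)\le\frac d{\ell-\eps}.\]
\end{theorem}

Let us spell out three cases.
\begin{itemize}
\item If $p$ is fixed, then $\ell=\log_2\log d+\log_2\log\log d+O(1)$. In contrast with the edge-expansion~\cite{CDLS26,GT26}, the diameter has no phase transition at $p=1/2$.
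\item If $p=2^{-\alpha d}$, where $\alpha\in(0,\alpha_0)$ is fixed and $1/\alpha\notin\mathbb N$, then whp the diameter is exactly $\lceil1/\alpha\rceil$.
\item If $p=1-d^{-a}$ with $a>0$ fixed, then $\diam(Q^d_p)/d$ converges in probability to a piecewise linear function of $1/a$. The limit is $1-1/a$ for $a\ge2$, and $(2-1/a)/3$ for $1\le a\le2$.
\end{itemize}

Our second result replaces the cube by an arbitrary $0/1$ polytope.

\begin{theorem}\label{thm:2}
For every $\eps\in(0,1/2)$, there exists $C=C(\eps)$ such that the following hold.
\begin{enumerate}[(a)]
\item If $\ell\ge C$, then, for every $X=X(d)\subseteq Q^d$, whp $\diam(X_p)\le(2+\eps)d/\ell+C$.
\item If $\ell\to\infty$ and $\ell=o(d)$, then there is $X=X(d)\subseteq Q^d$ such that whp $\diam(X_p)\ge(2-\eps)d/\ell$.
\end{enumerate}
\end{theorem}

Note that $\ell\to\infty$ exactly when $1-p\ge d^{-o(1)}$, so (a) applies even if only a vanishing proportion of the vertices is deleted. For $p=1/2$, it says that almost all subpolytopes of every $0/1$ polytope have diameter at most $(2+o(1))d/\log_2\log d$. For $p=2^{-\alpha d}$, it bounds the diameter by a constant depending only on $\alpha$. By (b), the cube is not the worst case, although it is extremal for Naddef's bound. We also show, in Proposition~\ref{prop:poly}, that any polynomially small deletion probability improves Naddef's bound by a constant factor. Together with Theorem~\ref{thm:1}, this means that some $X_p$ has diameter $(1-o(1))d$ whp if and only if $1-p=d^{-\omega(1)}$.

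We sketch the arguments in Section~\ref{sec:outline} and gather our tools in Section~\ref{sec:prelim}. Sections~\ref{sec:cube} and~\ref{sec:thin} construct short paths in $G(Q^d_p)$ and $G(X_p)$, respectively. Section~\ref{sec:lower} limits the use of long edges by shortest paths, and Section~\ref{sec:derive} puts these results together.

\section{Proof outline}\label{sec:outline}

By the \emph{length} of an edge we mean the Hamming distance between its ends. Two points at distance $k$ span a subcube with $2^k$ points. They are adjacent if a suitable set of $\varphi(k)$ points of this subcube is missing (Lemma~\ref{lem:pyramid}). Conversely, they can be adjacent only if one of at most $2^{k^2}$ sets of this size is missing (Lemma~\ref{lem:cert}). Hence a step of length $k$ offers about $d^k$ choices, each available with probability about $e^{-\lambda\varphi(k)}$. Equation~\eqref{eq:ell} balances these two quantities.

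For the upper bound in Theorem~\ref{thm:1}, we must join every pair of vertices, including those with untypical neighbourhoods. When $p\ge1/d$, we spend a few steps on reaching many vertices, and then grow a branching process from them. Each generation uses its own block of coordinates, which makes the long edges at different vertices independent. When $p\le1/d$, we obtain linearly many independent trials for each step by changing one spare coordinate.

In an arbitrary set $X$, there may be no points at a prescribed distance from the current vertex $x$. We therefore consider the \emph{maximal} surviving points within distance $k\approx\ell$ of $x$. Identifying them reveals nothing about the points below them, so one of them is likely to be adjacent to $x$. By maximality, the next edge towards the target leaves the ball of radius $k$. Two edges thus advance by more than $k$, which explains the constant in Theorem~\ref{thm:2}(a).

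The lower bounds come from a first moment argument over paths. The difficulty is that edges much longer than $\ell$ may exist, and that several edges may rely on the same missing points. However, Naddef's bound shows that edges far apart on a \emph{shortest} path have disjoint subcubes, and this limits the sharing. For Theorem~\ref{thm:2}(b), we apply the argument to the points whose weight is divisible by an integer slightly larger than $\ell/2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For $x,y\in Q^d$, let $D(x,y)\subseteq[d]$ be the set of coordinates in which they differ. We write $|x-y|:=|D(x,y)|$, and $|x|$ for the weight of $x$. The point $x^S$ is obtained from $x$ by changing the coordinates in $S$, and $x^i:=x^{\{i\}}$. The subcube spanned by $x$ and $y$ is $Q[x,y]:=\{x^S:S\subseteq D(x,y)\}$. The graph distance in $G(Y)$ is denoted by $\dist_Y$, while `distance' and `closest' refer to the Hamming metric. A path is \emph{straight} if no coordinate changes twice along it.

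Logarithms are natural unless a base is shown, and $d$ is assumed to be large. When a proof splits into cases according to the sequence $p(d)$, we implicitly pass to subsequences.

\subsection{Auxiliary results}
We first record the properties of $\ell$ that we need.

\begin{lemma}\label{lem:ell}
The function $\varphi$ is convex, \eqref{eq:ell} has a unique solution $\ell>1$, and the following hold.
\begin{enumerate}[(a)]
\item We have $\lambda\varphi(x)\le e^{(x-\ell)/4}x\log d$ for $x\in[1,\ell]$, and $\lambda\varphi(x)\ge e^{(x-\ell)/4}x\log d$ for $x\ge\ell$.
\item We have $\lambda2^\ell\ge\ell\log d$ and $p\ge2^{-\ell-1}$. If $\ell\ge2$, then $\lambda2^\ell\le4\ell\log d$.
\item If $p\ge1/d$, then $\ell=O(\log d)$. If $p\ge d^{-o(1)}$, then $\ell=o(\log d)$. If $p\le1/d$, then $\ell=(1+o(1))\log_2(1/p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $(k,k+1)$, where $k\ge1$ is an integer, $\varphi'=2^{k-1}>\varphi/2$. Also, $x\varphi'(x)-2\varphi(x)$ decreases on this interval to $(k-3)2^{k-1}+2\ge0$. So the derivative of $\log(\varphi(x)/x)$ is at least $\varphi'/(2\varphi)\ge1/4$. This gives the first sentence and (a). Part (b) follows from $2^{x-1}-1\le\varphi(x)\le2^x$ and $p=1-e^{-\lambda}$. Part (c) follows from (b), as $\lambda\ge p$, and $\lambda\le2p$ for $p\le1/2$.
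\end{proof}

All our edges come from the following criterion of Ferber, Krivelevich, Sales and Samotij~\cite[Proposition~2.6]{FKSS26}. It holds because the face $\conv(Y\cap Q[x,y])$ is a pyramid with apex $y$.

\begin{lemma}\label{lem:pyramid}
Let $x,y\in Y\subseteq Q^d$ and $i\in D(x,y)$. If $Y\cap Q[x^i,y]=\{y\}$, then $xy$ is an edge of $G(Y)$.
\end{lemma}

In particular, let $x,v\in Y$ and $i\in D(x,v)$. Then every point of $Y\cap Q[x^i,v]$ closest to $x$ is adjacent to $x$, and so is every point of $(Y\cap Q[x,v])\setminus\{x\}$ closest to $x$. The next lemma is Naddef's argument~\cite{Nad89}, in a form which counts vertices.

\begin{lemma}\label{lem:naddef}
Any $x,v\in Y$ are joined by a straight path in $G(Y)$ with at most $\log_2|Y\cap Q[x,v]|\le|x-v|$ edges. If $v$ is the unique maximiser of a linear function $c$ on $Y$, then there is also a $c$-increasing path from $x$ to $v$ with at most $|x-v|$ edges.
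\end{lemma}
\begin{proof}
Let $x\ne v$ and $i\in D(x,v)$. Coordinate $i$ splits $Y\cap Q[x,v]$ into two parts. By symmetry, assume that the part containing $v$ is not the larger one. By Lemma~\ref{lem:pyramid}, $x$ has a neighbour $w$ in this part, and we apply induction to $w$ and $v$. For the second statement, $x$ is not optimal in the face $\conv(Y\cap Q[x,v])$. Hence it has an improving neighbour in this face, and that neighbour is closer to $v$.
\end{proof}

Finally, we use two standard estimates, for which see~\cite[Theorem~2.3]{McD98} and~\cite{Win66}, respectively.

\begin{lemma}\label{lem:chernoff}
If $Z$ is a sum of independent random variables with values in $[0,B]$, then $\PP[Z\le\EE Z/2]\le\exp(-\EE Z/(8B))$.
\end{lemma}

\begin{lemma}\label{lem:regions}
Any $n$ hyperplanes through the origin divide $\mathbb R^k$ into at most $2\sum_{i<k}\binom{n-1}i\le2n^{k-1}$ regions.
\end{lemma}

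\section{Short paths in the random polytope}\label{sec:cube}

This section provides the paths for the upper bounds in Theorem~\ref{thm:1}. Throughout, $Y=Q^d_p$. We start with the dense range, where we use that long edges supported on disjoint blocks of coordinates can be exposed independently. An independence property of this kind was used in the study of expansion in~\cite[Section~6]{CDLS26}.

\begin{proposition}\label{prop:dense}
Fix $\eps\in(0,1)$, suppose that $p\ge1/d$ and $\ell\ge1+\eps$, and set $n_0:=\lceil d/\log^3d\rceil$. Whp, for all $x\in Y$ and $v\in Q^d$, there is $y\in Y\cap Q[x,v]$ with $|y-v|<n_0$ which is joined to $x$ by a straight path with at most $|x-y|/(\ell-\eps)$ edges.
\end{proposition}
\begin{proof}
Set
\[\ell':=\ell-\eps/2,\qquad r:=\lceil2\ell\rceil+7,\qquad t:=\lceil\log^3d\rceil,\qquad s:=\lfloor n_0/(t+1)\rfloor=d^{1-o(1)}.\]
Fix $x\in Q^d$ and $D\subseteq[d]$ with $|D|\ge n_0$. We show that the following holds with probability $1-o(4^{-d})$: if $x\in Y$, then some straight path from $x$ with at most $r+t$ edges changes at least $t\ell'$ coordinates, all in $D$. Since $\ell=O(\log d)$, we have $t\ell'/(r+t)\ge\ell-\eps$. So the proposition follows by taking a union bound and concatenating such paths, each time with $D$ the set of coordinates in which the current vertex differs from $v$.

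Choose disjoint sets $D_0,\dots,D_t\subseteq D$ of size $s$. Let $Z_0$ consist of the points $x^S\in Y$ with $S\subseteq D_0$ and $|S|=r$. Then $\EE|Z_0|\ge d^{(1-o(1))r-1}\ge2d^{\ell+5}$, so $|Z_0|\ge d^{\ell+5}$ with probability at least $1-e^{-d^2}$ by Lemma~\ref{lem:chernoff}.

For $j\in[t]$, set $k_j:=\lfloor j\ell'\rfloor-\lfloor(j-1)\ell'\rfloor$. A \emph{child} of $y\in Z_{j-1}$ is a point $z=y^S$ with $S\subseteq D_j$, $|S|=k_j$ and $Y\cap Q[y^{\min S},z]=\{z\}$. Let $Z_j$ be the set of all these children. By Lemma~\ref{lem:pyramid}, each child is adjacent to its parent.

The children of $y$ are determined by the states of the points $y^T$ with $\varnothing\ne T\subseteq D_j$. These sets of points are disjoint for distinct $y\in Z_{j-1}$, and they avoid all points examined earlier. Thus, conditionally on the past, $|Z_j|$ is a sum of $|Z_{j-1}|$ independent variables, each with values in $[0,d^{\ell+1}]$ and with mean
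\[\mu_j=\binom s{k_j}\,p\,e^{-\lambda\varphi(k_j)}.\]
All $k_i$ lie in $\{\lfloor\ell'\rfloor,\lfloor\ell'\rfloor+1\}$, and $\varphi$ is linear between these values, so $\sum_{i\le j}\varphi(k_i)\le j\varphi(\ell')$. By Lemma~\ref{lem:ell}(a) and (b),
\[\sum_{i\le j}\log(\mu_i/2)\ge(1-o(1))(j\ell'-1)\log d-e^{-\eps/8}j\ell'\log d-j(\ell+2)\ge-\log d.\]
Hence $m_j:=d^{\ell+5}\prod_{i\le j}(\mu_i/2)\ge d^{\ell+4}$ for all $j$. Given that $|Z_{j-1}|\ge m_{j-1}$, Lemma~\ref{lem:chernoff} yields $|Z_j|\ge m_j$ with probability at least $1-e^{-d^3/4}$. So $Z_t\ne\varnothing$ with probability $1-o(4^{-d})$.

Take a point of $Z_t$. By Lemma~\ref{lem:naddef}, its ancestor in $Z_0$ can be reached from $x$ by a straight path with at most $r$ edges. Following the line of descent adds $t$ edges, and the resulting straight path changes $r+\lfloor t\ell'\rfloor\ge t\ell'$ coordinates.
\end{proof}

In the sparse range, $\ell$ may be linear in $d$, and we cannot afford the initial steps above.

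\begin{proposition}\label{prop:sparse}
Fix $\eps\in(0,1/2)$ and let $2^{-0.9d}\le p\le1/d$. Then whp $\diam(Y)\le\lceil(1+\eps)d/\ell\rceil$.
\end{proposition}

Set $L:=\log_2(1/p)$. The following lemma supplies both the intermediate steps of a path and its last two steps.

\begin{lemma}\label{lem:common}
Fix $\eta>0$, let $p\le1/d$, and let $n$ be an integer with $(1+\eta)L\le n\le(2-\eta)L$ and $n\le(1-\eta)d$. Whp, the following holds for all $U\subseteq[d]$ of size $n$ and all, possibly equal, $x,x'\in Y$ with $D(x,x')\subseteq U$. There are $i\notin U$ and $S\subseteq U$ with $|S|\ge n/2-n^{2/3}$ such that $x^{S\cup\{i\}}$ lies in $Y$ and is adjacent to $x$ and to $x'$.
\end{lemma}
\begin{proof}
Fix $U$ and $x,x'\in Q^d$ with $D(x,x')\subseteq U$. For $i\notin U$, let $F_i:=\{x^{S\cup\{i\}}:S\subseteq U\}$. Call a point of $F_i$ \emph{central} if its distances to $x^i$ and to $(x')^i$ are both within $n^{2/3}$ of $n/2$. At least half of $F_i$ is central.

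Expose the central points one by one until a point $w\in Y$ is found. Say that $i$ \emph{succeeds} if this happens and $Q[x^i,w]\cup Q[(x')^i,w]$ contains no other point of $Y$. Once $w$ is found, every other point is either unexposed or known to be missing. So $i$ fails with probability at most
\[(1-p)^{2^{n-1}}+2p\cdot2^{n/2+n^{2/3}}=o(1).\]
The sets $F_i$ are disjoint, and there are at least $\eta d$ of them. Thus all $i$ fail with probability $o(8^{-d})$. A union bound over $U,x,x'$ and Lemma~\ref{lem:pyramid} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Suppose first that $L\le(1+\eps/4)d/2$. Apply Lemma~\ref{lem:common} with $n=\lfloor(2-\eps)L\rfloor$ and $\eta=\eps/4$. Set $k:=n/2-n^{2/3}-1$, so that $k\ge\ell/(1+\eps)$ by Lemma~\ref{lem:ell}(c). Let $x,v\in Y$. If $|x-v|>n$, then taking $x'=x$ and $U\subseteq D(x,v)$ gives a neighbour of $x$ which is closer to $v$ by at least $k$. If $|x-v|\le n$, then $x$ and $v$ have a common neighbour. As $n\ge2k$, we obtain
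\[\diam(Y)\le\lceil(d-n)/k\rceil+2\le\lceil d/k\rceil\le\lceil(1+\eps)d/\ell\rceil.\]

Now suppose that $L>(1+\eps/4)d/2$. Choose $\eta\in(0,0.01)$ with $H(\eta)<\eps/4$, and set $n=\lfloor(1-\eta)d\rfloor$. The expected number of pairs in $Y$ at distance more than $n$ is at most $p^22^{(1+H(\eta))d}=o(1)$. So Lemma~\ref{lem:common} gives $\diam(Y)\le2$ whp, which suffices because $\ell<d$.
\end{proof}

\section{Short paths in a thinned polytope}\label{sec:thin}

In this section, $X\subseteq Q^d$ is arbitrary and $Y=X_p$. The main result is the following bound for a single pair of vertices.

\begin{proposition}\label{prop:thin}
For every $\eps\in(0,1/2)$, there is $C$ with the following property. If $\ell\ge C$ and $u,v\in X$, then, conditionally on $u,v\in Y$, we have $\dist_Y(u,v)\le(2+\eps)d/\ell+C$ with probability $1-o(4^{-d})$, uniformly in $X$, $u$ and $v$.
\end{proposition}

Set $\delta:=\eps/10$ and $k:=\lfloor(1-\delta)\ell\rfloor$. By Lemma~\ref{lem:ell}(b), for $C$ large enough,
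\begin{equation}\label{eq:k}
2d/k\le(2+\eps/2)d/\ell\qquad\text{and}\qquad\lambda2^k\le2^{-\delta\ell/2}\log d\le(\log d)/10.
\end{equation}
We travel from $u$ to $v$ in rounds, breaking all ties according to fixed orders. A round starts at a vertex $x\in Y$ with $h:=|x-v|>k$. Order $Q[x,v]$ by inclusion of the sets $D(x,z)$, and let $A$ be the set of maximal elements of
\[\{z\in Y\cap Q[x,v]:|z-x|\le k\}.\]
The round produces an integer $N\ge0$ and the starting vertex $w$ of the next round, as follows.
\begin{enumerate}[(i)]
\item Suppose that some $i\in D(x,v)$ lies in none of the sets $D(x,z)$ with $z\in A$. Set $N:=0$, and let $w$ be a point of $Y\cap Q[x^i,v]$ closest to $x$.
\item Otherwise, choose a minimal family $y_1,\dots,y_m\in A$ for which the sets $D(x,y_j)$ cover $D(x,v)$. Then $m\ge h/k$, and each $D(x,y_j)$ contains a coordinate $i_j$ which lies in none of the others. These choices are made using only $A$. Set
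\[F_j:=Q[x^{i_j},y_j]\qquad\text{and}\qquad N:=\min_j|Y\cap F_j|-1.\]
Let $y=y_j$ for an index $j$ attaining the minimum, and let $w$ be a point of $(Y\cap Q[y,v])\setminus\{y\}$ closest to $y$.
\end{enumerate}

\begin{lemma}\label{lem:round}
In every round, $w\in Q[x,v]$, $|w-x|>k$ and $\dist_Y(x,w)\le2+\log_2(1+N)$. Conditionally on the previous rounds, the states of the points of $Q[x,v]\setminus\{x,v\}$ have their original joint distribution, and
\[\PP[N\ge1]\le\big(1-e^{-\lambda2^k}\big)^{h/k}.\]
If $p2^k\le1$, then also $\PP[N\ge T]\le(p2^k)^{Th/k}$ for every integer $T\ge0$.
\end{lemma}
\begin{proof}
In case (i), the choice of $i$ gives $|w-x|>k$, and $xw$ is an edge by Lemma~\ref{lem:pyramid}. In case (ii), $|w-x|>k$ by the maximality of $y$. By Lemma~\ref{lem:pyramid}, $x$ has a neighbour in $F_j$, and $yw$ is an edge. By Lemma~\ref{lem:naddef}, that neighbour is joined to $y$ by at most $\log_2|Y\cap F_j|=\log_2(1+N)$ edges.

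The event that a round has a given outcome $(A,N,w)$ depends only on the points of $Q[x,v]$ within distance $|w-x|$ of $x$. All points of $Q[w,v]\setminus\{w\}$ are further from $x$. So the statement on the conditional distribution follows by induction. It also holds for the vertex at which the last round ends.

Now condition on $A$ as well. This says that the points of $A$ are present, and that the points of $Q[x,v]$ within distance $k$ of $x$ which lie below no point of $A$ are missing. In particular, it says nothing about the sets $F_j\setminus\{y_j\}$. These sets are pairwise disjoint by the choice of the coordinates $i_j$. Hence, in case (ii), $N$ is the minimum of $m\ge h/k$ independent variables, each dominated by $\mathrm{Bin}(2^k,p)$. Such a variable vanishes with probability at least $e^{-\lambda2^k}$, and is at least $T$ with probability at most $(p2^k)^T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
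There are at most $d/k$ rounds. By~\eqref{eq:k}, it is enough to show that the terms $\log_2(1+N)$ and the final stretch to $v$ contribute at most $\eps d/(2\ell)+C$ edges.

Suppose first that $\ell\le d^{0.1}$. We stop as soon as $h\le d^{0.7}$, and finish with at most $d^{0.7}$ edges by Lemma~\ref{lem:naddef}. By~\eqref{eq:k} and Lemma~\ref{lem:round}, each round has $N\ge1$ with conditional probability at most
\[(1-d^{-0.1})^{d^{0.6}}\le\exp(-d^{0.5}).\]
So, with probability at least $1-2^d\exp(-d^{1.1})$, this happens in at most $d^{0.6}$ rounds. As $\log_2(1+N)\le k\le d^{0.1}$, the total contribution is at most $2d^{0.7}=o(d/\ell)$.

Now suppose that $\ell>d^{0.1}$. We continue until the current vertex $x$ satisfies $|x-v|\le k$. By~\eqref{eq:k}, $p2^k\le2^{-\delta k/3}$. Hence, conditionally on the previous rounds,
\[\EE\big[2^{\delta hN/6}\big]\le\sum_{T\ge0}2^{-\delta hT/6}\le2.\]
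There are at most $d$ rounds. So, by Markov's inequality, the sum of $hN$ over all rounds is at most $24d/\delta$ with probability at least $1-8^{-d}$. Number the rounds backwards from the last one, and let $N_j$ be the value of $N$ in round $j$. Round $j$ has $h>jk$, and therefore
\[\sum_{j\ge1}jN_j\le R:=\frac{24d}{\delta k}.\]
For the final vertex $x$, let $N_0$ be the number of points of $Y$ in $Q[x,v]\setminus\{x,v\}$. Then $\PP[N_0\ge R]\le2^{-\delta kR/3}=2^{-8d}$. We apply Lemma~\ref{lem:naddef} to the final stretch, and use $\log_2(1+N_j)\le N_j$ for $j>\sqrt R$. The total contribution is then at most
\[\log_2(2+N_0)+\sum_{j\ge1}\log_2(1+N_j)\le(1+\sqrt R)\log_2(2+R)+\sqrt R.\]
The right-hand side is sublinear in $R$, and $R=O(d/(\delta\ell))$. Thus it is at most $\eps d/(2\ell)+C$ for $C$ large enough.
\end{proof}

When $\ell$ is bounded, a simpler argument still gives a linear saving.

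\begin{proposition}\label{prop:poly}
Fix $a>0$ and suppose that $1-p\ge d^{-a}$. Then whp $\diam(Y)\le\big(1-\frac1{a+3}+o(1)\big)d$.
\end{proposition}
\begin{proof}
Set $r:=\lfloor a\rfloor+2$. Whp, for all $x,v\in Q^d$ with $|x-v|\ge d/\log d$, some point of $Q[x,v]$ at distance $r$ from $x$ is missing from $Y$. Indeed, this fails for a given pair with probability at most $\exp(-d^{r-a-o(1)})=o(4^{-d})$.

For such a pair $x,v\in Y$, let $z$ be a point of $Q[x,v]\setminus Y$ closest to $x$, and set $j:=|z-x|\le r$. For $i\in D(x,z)$, the point $y:=z^i$ lies in $Y$, and $\dist_Y(x,y)\le j-1$. By Lemma~\ref{lem:pyramid}, $y$ has a neighbour in $Q[z,v]$, and this neighbour is not $z$. Hence at most $j$ edges bring us closer to $v$ by at least $j+1$. Iterating, and finishing with Lemma~\ref{lem:naddef}, gives $\diam(Y)\le rd/(r+1)+d/\log d$.
\end{proof}

\section{Long edges on shortest paths}\label{sec:lower}

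This section contains the input for all our lower bounds. Call $X\subseteq Q^d$ \emph{symmetric} if, for all $x,y\in X$, the set $X\cap Q[x,y]$ is invariant under the reflection $z\mapsto x+y-z$. For distinct $x,y\in X$, the set $(X\cap Q[x,y])\setminus\{x,y\}$ then splits into
\[\sigma(x,y):=|X\cap Q[x,y]|/2-1\]
antipodal pairs. The cube is symmetric, with $\sigma(x,y)=\varphi(|x-y|)$. Throughout the section, $X$ is symmetric and $Y=X_p$. We prove two statements: the first is for large $\ell$, and the second is a sharper one for the dense range of the cube.

\begin{proposition}\label{prop:heavy}
For every $\delta>0$, there is $C$ such that the following holds when $\ell\ge C$. Call a pair $x,y\in X$ \emph{heavy} if $\sigma(x,y)\ge2^{\ell+\delta|x-y|}$, and suppose that all pairs at distance more than $2\ell$ are heavy. Then whp, on every shortest path of $G(Y)$, the heavy edges have total length at most $t+d/\ell^2$, where $t$ is the number of edges of the path.
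\end{proposition}

\begin{proposition}\label{prop:sharp}
Fix $\eps>0$, and let $X=Q^d$ and $p\ge d^{-o(1)}$. Whp, all $u,v\in Y$ with $|u-v|\ge\eps d$ satisfy $\dist_Y(u,v)\ge|u-v|/(\ell+\eps)$.
\end{proposition}

We begin by attaching a set of missing points to each edge. Counting regions of an arrangement to bound the probability of an edge is an idea of Kaibel and Remshagen~\cite{KR03}, following F\"uredi~\cite{Fur86}.

\begin{lemma}\label{lem:cert}
For $x,y\in X$ at distance $k\ge1$, there is a deterministic family $\cM(x,y)$ of at most $2^{k^2}$ subsets of $(X\cap Q[x,y])\setminus\{x,y\}$ with the following properties. Each member contains exactly one point of every antipodal pair. If $xy$ is an edge of $G(Y)$, then some member is disjoint from $Y$.
\end{lemma}
\begin{proof}
Identify $Q[x,y]$ with $\{\pm1\}^k$, so that the reflection becomes $z\mapsto-z$. For each linear function on $\mathbb R^k$ with no zero in $\{\pm1\}^k$, put into $\cM(x,y)$ the set of points of $(X\cap Q[x,y])\setminus\{x,y\}$ at which it is negative. Lemma~\ref{lem:regions} with $n=2^{k-1}$ gives $|\cM(x,y)|\le2^{k^2}$. If $xy$ is an edge, then some affine function vanishes at $x$ and $y$ and is positive on the rest of $Y$. It vanishes at their midpoint, so it is linear in our coordinates. A small perturbation of it gives the required member.
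\end{proof}

Let $K=K(d)$ be a positive integer. Consider a sequence $x_0,\dots,x_t$ in $X$ whose steps have lengths $k_j:=|x_j-x_{j-1}|\in[K]$. A coordinate is \emph{fresh} at step $j$ if it is changed by this step and by none of the $2K$ preceding ones. Let $f_j$ be the number of fresh coordinates at step $j$. A \emph{certificate} for the sequence is a choice of sets $M_j\in\cM(x_{j-1},x_j)$, and we write $M:=\bigcup_jM_j$. By Lemma~\ref{lem:cert}, every path of $G(Y)$ has a certificate with $M\cap Y=\varnothing$. The next two lemmas bound $|M|$ from above and from below.

\begin{lemma}\label{lem:union}
Whp, every such sequence and every certificate for it with $M\cap Y=\varnothing$ satisfy
\begin{equation}\label{eq:W}
\lambda|M|\le2d+\sum_{j=1}^t\big(f_j\log d+k_j\log(2K^2)+3k_j^2\big).
\end{equation}
\end{lemma}
\begin{proof}
The $2K$ steps before step $j$ change at most $2K^2$ coordinates. So, given $x_0,\dots,x_{j-1}$, there are at most $d^f(2K^2)^k2^{k^2}$ choices of $(x_j,M_j)$ with $k_j=k$ and $f_j=f$. We also have $\PP[M\cap Y=\varnothing]=e^{-\lambda|M|}$. Hence the expected number of violations of~\eqref{eq:W} is at most
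\[2^de^{-2d}\sum_{t\ge1}\Big(\sum_{k\ge1}(k+1)2^{k^2}e^{-3k^2}\Big)^t=o(1),\]
because the inner sum is less than $1/2$.
\end{proof}

\begin{lemma}\label{lem:overlap}
If the sequence is a shortest path in $G(Y)$, then every certificate satisfies
\[|M|\ge\sum_j\frac{\sigma(x_{j-1},x_j)}{7k_j^2}.\]
If moreover $X=Q^d$, then $|M|\ge\sum_j\varphi(f_j)$.
\end{lemma}
\begin{proof}
Write $B_j:=Q[x_{j-1},x_j]$. If $i<j$ and $B_i\cap B_j\ne\varnothing$, then Lemma~\ref{lem:naddef} gives
\begin{equation}\label{eq:near}
j-i+1=\dist_Y(x_{i-1},x_j)\le|x_{i-1}-x_j|\le k_i+k_j.
\end{equation}
Thus a point $z$ lies in $B_j$ for at most $2k$ indices $j$ with $k_j\le k$. Among the edges with $z\in B_j$, the $r$-th shortest therefore has length at least $r/2$. It follows that $\sum_{j:z\in B_j}k_j^{-2}\le4\sum_{r\ge1}r^{-2}<7$. Summing over $z\in M$ proves the first bound.

Now let $X=Q^d$, and fix $j$ with $f_j\ge2$. Consider the points of $B_j$ which differ from $x_{j-1}$ in some, but not all, of the coordinates fresh at step $j$. They form at least $2^{f_j-1}-1=\varphi(f_j)$ antipodal pairs, and $M_j$ contains one point of each pair. None of these points lies in $B_i$ for $j-2K\le i<j$, since all points of such a $B_i$ agree with $x_{j-1}$ on the fresh coordinates. For $i<j-2K$, we have $B_i\cap B_j=\varnothing$ by~\eqref{eq:near}. So $M_j$ contains at least $\varphi(f_j)$ points outside $\bigcup_{i<j}M_i$, and the second bound follows.
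\end{proof}

We can now prove the two propositions.

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
Take $K=d$, so that the $j$-th summand in~\eqref{eq:W} is at most $7k_j^2\log d$. By Lemmas~\ref{lem:union} and~\ref{lem:overlap}, whp every shortest path satisfies
\[\sum_{j=1}^t\Big(\frac{\lambda\,\sigma(x_{j-1},x_j)}{7k_j^2}-7k_j^2\log d\Big)\le2d.\]
An edge which is not heavy has length at most $2\ell$, so it contributes at least $-28\ell^2\log d$. A heavy edge has length $k>\ell\ge C$, so we may assume that $2^{\delta k}\ge245k^4$. By Lemma~\ref{lem:ell}(b), it contributes at least
\[(35\ell-7)k^2\log d\ge28\ell^2k\log d.\]
Dividing by $28\ell^2\log d$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $K=\lceil4\log_2d\rceil$. For $k>K$, we have $\lambda\varphi(k)\ge d^3/4$. By Lemma~\ref{lem:cert}, the probability that some edge is longer than $K$ is at most $4^d2^{d^2}e^{-d^3/4}=o(1)$. Assume that no edge is, and that the conclusion of Lemma~\ref{lem:union} holds.

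Consider a shortest path from $u$ to $v$ with $t$ edges, and a certificate for it which is disjoint from $Y$. A coordinate is fresh when it first changes, so $f:=\sum_jf_j\ge|u-v|\ge\eps d$. Suppose for a contradiction that $f/t>\ell+\eps$. By convexity and Lemma~\ref{lem:ell}(a),
\[\lambda\sum_j\varphi(f_j)\ge\lambda t\,\varphi(f/t)\ge e^{\eps/4}f\log d.\]
Fix $\theta=\theta(\eps)>0$ with $(1-\theta)e^{\eps/4}\ge1+\theta$. Add the two bounds of Lemma~\ref{lem:overlap} with weights $\theta$ and $1-\theta$, and compare the result with~\eqref{eq:W}. This gives
\[\theta f\log d\le2d+\sum_{j=1}^tg(k_j),\qquad\text{where }g(k):=k\log(2K^2)+3k^2-\frac{\theta\lambda\varphi(k)}{7k^2}.\]
If $k\ge2\ell$, then $\lambda\varphi(k)\ge2^{k/2-2}\log d$ by Lemma~\ref{lem:ell}(b). As $\log K=O(\log\log d)$, this yields $g(k)\le0$. If $k<2\ell$, then $g(k)\le O(\ell\log\log d+\ell^2)=o(\ell\log d)$ by Lemma~\ref{lem:ell}(c). Since $t\ell<f$ and $d\le f/\eps$, we obtain $\theta f\log d=o(f\log d)$, a contradiction.
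\end{proof}

\section{Deriving Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:derive}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $Y=Q^d_p$. We start with the upper bounds. For $p\le1/d$, we use Proposition~\ref{prop:sparse}. For $p\ge1/d$, we show that whp $\mdiam(Y)\le d/(\ell-\eps)$. This suffices, because replacing $\eps$ by $\eps/(1+\eps)$ gives a bound of at most $(1+\eps)d/\ell$. If $\ell<1+\eps$, then the claim follows from Lemma~\ref{lem:naddef}. Otherwise, we may assume that the conclusion of Proposition~\ref{prop:dense} holds with $\eps/2$.

Set $b:=\lceil3\log_2d\rceil$. With probability at least $1-3^de^{-d^2}$, the set $Y$ meets every $b$-dimensional subcube. Let $c$ be a linear function which is injective on $Q^d$, and let $x^*$ and $v$ be its maximisers on $Q^d$ and on $Y$, respectively. The subcube through $x^*$ in the $b$ directions with smallest $|c_i|$ meets $Y$. Thus $c(x^*)-c(v)$ is at most the sum of the $b$ smallest values $|c_i|$, and so $|v-x^*|\le b$.

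Given $x\in Y$, apply Proposition~\ref{prop:dense} with target $x^*$. The resulting path only moves coordinates to their values in $x^*$, so it is $c$-increasing. It ends within distance $n_0+b$ of $v$, and we complete it using Lemma~\ref{lem:naddef}. As $\ell=O(\log d)$, we have $n_0+b=o(d/\ell^2)$. Therefore
\[\mdiam(Y)\le\frac d{\ell-\eps/2}+n_0+b\le\frac d{\ell-\eps}.\]

We turn to the lower bounds. If $p<d2^{-d/2}$, then $\lceil(1-\eps)d/\ell\rceil\le2$ by Lemma~\ref{lem:ell}(c), and~\eqref{eq:BEF} applies. Otherwise, with probability at least $1-e^{-d^2/2}$, the set $Y$ contains two points at distance $d$. Let $t$ be their distance in $G(Y)$. If $p\ge d^{-o(1)}$, then Proposition~\ref{prop:sharp} gives $t\ge d/(\ell+\eps)\ge(1-\eps)d/\ell$. By Lemma~\ref{lem:ell}(b), this covers the case of bounded $\ell$.

Finally, suppose that $\ell\to\infty$, and apply Proposition~\ref{prop:heavy} with $\delta=\eps/4$. Every pair at distance $k\ge(1+2\delta)\ell$ is heavy, since $\varphi(k)\ge2^{k-2}\ge2^{\ell+\delta k}$. Hence whp
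\[d\le(1+2\delta)\ell t+t+d/\ell^2,\]
which again gives $t\ge(1-\eps)d/\ell$. As $t$ is an integer, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Part (a) follows from Proposition~\ref{prop:thin} and a union bound over $u$ and $v$. For (b), fix a small $\delta=\delta(\eps)\in(0,1/4)$, and set
\[b:=\lceil(1+\delta)\ell/2\rceil,\qquad X:=\{z\in Q^d:|z|\equiv0\pmod b\}.\]
This set is symmetric, because $|x+y-z|=|x|+|y|-|z|$ for $z\in Q[x,y]$. We apply Proposition~\ref{prop:heavy} with $\delta/3$ in place of $\delta$. Let $x,y\in X$ be at distance $k$. The subcube $Q[x,y]$ consists of layers of consecutive weights, which have sizes $\binom ki$ for $0\le i\le k$.

If $k\ge3b$, then some layer with $k/3\le i\le2k/3$ lies in $X$. It has at least $2^{H(1/3)k}/(k+1)$ points. Since $H(1/3)>0.9$ and $\ell\le2k/3$, the pair is heavy. As $3b\le2\ell$, this verifies the hypothesis of the proposition.

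If $k<3b$ and the weights of $x$ and $y$ differ by more than $b$, then they differ by exactly $2b$. In this case, the middle layer lies in $X$, and it has at least $2^k/(k+1)$ points. Since $k\ge2b$, we have $\ell\le(1-\delta/2)k$, so the pair is again heavy. Consequently, an edge which is not heavy changes the weight by at most $b$.

As $b=o(d)$, the set $X$ contains a full layer of $Q^d$ of weight in $[\delta d,2\delta d]$, and another of weight in $[(1-2\delta)d,(1-\delta)d]$. Both have $2^{\Omega(d)}$ points, while $p\ge2^{-\ell-1}=2^{-o(d)}$. So whp both meet $X_p$. A shortest path between two such vertices, with $t$ edges, satisfies
\[(1-4\delta)d\le bt+t+d/\ell^2.\]
For $\delta$ small enough, this gives $t\ge(2-\eps)d/\ell$.
\end{proof}

\section{Concluding remarks}

We have shown that the diameter of a random $0/1$ polytope is governed by the length $\ell$ at which the number of possible edges balances their probability. For $1\ll\ell\ll d$, the largest diameter of a randomly thinned $0/1$ polytope is asymptotically twice as large.

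Three questions remain. First, for $p=2^{-d/m}$ with an integer $m\ge2$, Theorem~\ref{thm:1} leaves the two values $m$ and $m+1$. It would be interesting to locate the transition between them up to a factor $1+o(1)$ in $p$. Second, we have not determined the exact smoothed constant when $\ell$ is bounded or linear in $d$. For $1-p=d^{-a}$ with $a\ge2$, our results place it between $1-1/a$ and $1-1/(a+3)$. Third, the paths in Section~\ref{sec:thin} need not increase a given linear function. Is it true that, for every $X\subseteq Q^d$, the monotone diameter of $X_{1/2}$ is whp $o(d)$?

\end{document}
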